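\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}
\def\GKdim{\operatorname{GKdim}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\sM{{\sf M}}
\def\wtQ{\widetilde Q}

\begin{document}

\title[Noetherian 3-Calabi-Yau algebras]{Growth and the noetherian property for 3-Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a graded twisted Calabi-Yau algebra of dimension 3 on a quiver. If $A$ has exponential growth it is not noetherian, and it is expected that there is no other obstruction. We prove this when every arrow has positive normalized degree, a numerical condition that depends on the weighted quiver and the index of $A$ but not on the relations.

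The condition always holds when there is one vertex. In that case we obtain the noetherian theorem of Artin, Tate, Van den Bergh, and Stephenson without using point schemes, normal elements, or a classification.

If $A$ is generated by arrows of degree one and its quiver is connected and has a normal adjacency matrix with spectral radius $\rho$, then $A$ is noetherian if and only if it is quadratic with $\rho=3$ or cubic with $\rho=2$. If $A$ has Gelfand-Kirillov dimension 3 and no arrow is a zero-divisor, then $A$ is noetherian, as is every twisted 3-Calabi-Yau algebra having the same weighted quiver and index.

The proofs rest on a convexity property of the Hilbert functions of submodules.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the noetherian property for graded Calabi-Yau algebras of dimension three. The base field $k$ is arbitrary.

\subsection{The origin of the problem}
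The algebra that Smith \cite{Sm} constructed from the octonions is Koszul and 3-Calabi-Yau, just like the polynomial ring on three variables. It is coherent, but it cannot be noetherian: its Hilbert series is $(1-7t+7t^2-t^3)^{-1}$, and a locally finite graded algebra that is noetherian on one side has subexponential growth \cite{SZ}. The question is whether growth is the only obstruction.

For connected graded algebras the question goes back to Artin and Schelter \cite{AS}. In dimension three it was answered by Artin, Tate, and Van den Bergh \cite{ATV} for algebras generated in degree one, and by Stephenson \cite{St1,St2} in general. Their proofs are part of a classification. They use the fact that there are at most three generators, and in the main cases they find a normal element and identify the quotient by it with a ring attached to a curve.

Calabi-Yau algebras naturally live on quivers \cite{Bo}. Reyes and Rogalski \cite[Sect.~1]{RR2} expect the same dichotomy there, and they proved it in dimension two \cite[Thm.~6.6]{RR1}. In dimension three there is no classification, even of the quivers (see \cite{GR} for small ones), and the noetherian property has been established one family at a time. A recent example is the work of Gaddis and Keeler on normal extensions \cite{GK}.

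\subsection{The algebra $A$}
\label{sect.A}
Throughout, $A$ is a locally finite $\NN$-graded algebra such that $A_0$ is a product of copies of $k$, and $A$ is {\sf twisted 3-Calabi-Yau of index $\ell$}. This means that $A$ has a finite resolution by finitely generated graded projective bimodules, that $\Ext^i_{A^e}(A,A^e)=0$ for $i\ne3$, and that $\Ext^3_{A^e}(A,A^e)\cong A^\sigma(\ell)$ for a graded automorphism $\sigma$.

We write $Q$ for the quiver of $A$ and $e_v$ for the idempotent at a vertex $v$. An arrow $a:v\to w$ is an element of $e_vAe_w$ of some degree $d_a\ge1$. We assume, as we may, that $Q$ is connected. The Hilbert series $H_v(t)$ of the modules $e_vA$ are the unique solution to the equations
\begin{equation}
\label{eq.H}
(1-t^\ell)H_v-\sum_{a:v\to w}t^{d_a}H_w+\sum_{a:w\to v}t^{\ell-d_a}H_w=1
\end{equation}
(section \ref{sect.series}). They are therefore rational functions that depend only on the weighted quiver and $\ell$.

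\subsection{The main theorem}
For an arrow $a:v\to w$ let
$$
f_a(t):=t^{d_a}H_w(t)/H_v(t).
$$
We call $A$ {\sf positive} if $f_a(1)$ and $f_a'(1)$ are finite and positive for every $a$. The number $f_a'(1)/f_a(1)$ is the {\sf normalized degree} of $a$. It is the difference between the slopes of the two projective modules that $a$ joins, so positivity is what one expects when the projectives behave like stable vector bundles. The analogous numbers in quiver gauge theory are the R-charges \cite{HW}.

\begin{thm}
\label{thm.main}
If $A$ is positive the following conditions are equivalent:
\begin{enumerate}
\item $A$ has subexponential growth;
\item $\GKdim A=3$;
\item $A$ is left and right noetherian;
\item $A$ is left or right noetherian.
\end{enumerate}
\end{thm}

When $Q$ has one vertex, $f_a=t^{d_a}$ and $A$ is positive. Since connected Artin-Schelter regular algebras are twisted Calabi-Yau \cite{RR1}, Theorem \ref{thm.main} contains the noetherian theorems of \cite{ATV,St1,St2}. As far as I know, it gives the first proof of them that is independent of the classification.

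\subsection{Two consequences}
Positivity does not appear in the next two statements because it is deduced in the course of their proofs.

\begin{thm}
\label{thm.normal}
Suppose every arrow has degree one. Suppose the adjacency matrix $\sM$ of $Q$ and its transpose have a common eigenvector with positive entries, and let $\rho$ be the eigenvalue. Then $A$ is noetherian if and only if $(\ell,\rho)$ is $(3,3)$ or $(4,2)$.
\end{thm}

The hypothesis holds if $\sM$ is normal, if $Q$ is the McKay quiver of a finite subgroup of $\GL(3,\CC)$, or if exactly $\rho$ arrows enter and leave each vertex. For example, every quadratic 3-Calabi-Yau algebra on a quiver with three arrows entering and leaving each vertex is noetherian, whatever its superpotential. Smith's algebra has $(\ell,\rho)=(3,7)$. For normal $\sM$, Reyes and Rogalski \cite{RR2} had shown that $3\le\GKdim A<\infty$ forces $(\ell,\rho)$ to be one of the two pairs in the theorem.

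We say an arrow $a:v\to w$ is {\sf regular} if multiplication by $a$ gives injective maps $e_wA\to e_vA$ and $Ae_v\to Ae_w$. In a piecewise domain all arrows are regular.

\begin{thm}
\label{thm.domain}
If $\GKdim A=3$ and every arrow is regular, then $A$ is noetherian. So is every twisted 3-Calabi-Yau algebra with the same weighted quiver and index as $A$.
\end{thm}

One may take for $A$ the algebra of an algebraically consistent dimer model on a torus \cite{Br}. The theorem then applies to all other Calabi-Yau superpotentials of the same degree on its quiver. No torus action is required, and the algebra need not be a deformation of $A$.

\subsection{The method}
Suppose for a moment that $A$ is connected with Hilbert series $(1-t)^{-3}$. Let $\psi(m)$ be the maximum of $\dim U_m-\dim U_{m+1}$ over all graded right ideals $U$. In a right ideal attaining the maximum we are free to make $U_{m-1}$ as large, and $U_{m+2}$ as small, as possible. The Koszul complex
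$$
0\to U_{m-1}\to U_m^3\to U_{m+1}^3\to U_{m+2}\to0
$$
then has homology in at most one position, and its Euler characteristic shows that $\psi(m-1)+\psi(m+1)\ge2\psi(m)$. Thus $\psi$ is convex. An integer-valued convex function of linear growth is eventually linear, and the resulting equalities force homology to vanish in all large degrees.

Section \ref{sect.convex} proves such a convexity statement for a two-parameter family of functionals. Section \ref{sect.growth} uses the second parameter to prove linear growth. Section \ref{sect.fp} deduces that a finitely presented module has a finite resolution once a small submodule has been factored out. Section \ref{sect.noeth} proves a lower bound for the degrees of quotient modules, and this yields the ascending chain condition.

Some of the ingredients have antecedents. Our functionals are stability weights in the sense of King \cite{Ki}. Their maxima over submodules are the support functions of the Harder-Narasimhan polytopes in \cite{BKT}, also called tropical $F$-polynomials \cite{Fei}. The convexity resembles convexity along broken lines \cite{GHKK}, and the degree bound is modelled on Grothendieck's bound for the slopes of quotient sheaves. We use none of those results.

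\subsection{What is not proved}
Positivity is not automatic (section \ref{sect.remark}). I do not know whether Theorem \ref{thm.main} holds without it, so the expectation of Reyes and Rogalski is not settled here for every quiver.

\section{First properties of $A$}

Modules are graded right modules unless we say otherwise, and from now on $\Hom$ and $\Ext$ refer to degree-preserving maps. A module is {\sf perfect} if it has a finite resolution by finitely generated projectives, and {\sf torsion} if it is a sum of finite dimensional submodules. Since each $A_{\ge j}$ is finitely generated, the quotient of a module by its largest torsion submodule has zero socle. We write $c_+=\max(c,0)$.

\subsection{The covering quiver}
A {\sf site} is a pair $x=(v,m)$ consisting of a vertex and an integer $|x|:=m$. Each arrow $a:v\to w$ gives arrows $(v,m)\to(w,m+d_a)$, and these make the sites into a quiver $\wtQ$. For a module $M$ we write $M_x:=M_me_v$ and $h_M(x):=\dim M_x$. Let $P_x:=e_vA(-m)$ and let $S_x$ be its simple quotient. Thus $\Hom(P_x,M)=M_x$.

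We use the following standard consequences of the Calabi-Yau property (\cite[Lem.~4.1]{Ke}, \cite[Sects.~4, 5]{RR1}). The global dimension of $A$ is 3, finite dimensional modules are perfect, and
\begin{equation}
\label{eq.serre}
\Ext^i(T,M)^*\cong\Ext^{3-i}(M,T^+)
\end{equation}
for all $M$ and all finite dimensional $T$. Here $T\mapsto T^+$ is the auto-equivalence given by the Nakayama twist and the shift $(-\ell)$. It sends $P_x$ to $P_{x^+}$, where $x\mapsto x^+$ is an automorphism of $\wtQ$ with $|x^+|=|x|+\ell$. We write $x\mapsto x^-$ for its inverse.

By (\ref{eq.serre}), the minimal resolution of $S_x$ is
\begin{equation}
\label{eq.res}
0\to P_{x^+}\to\bigoplus_{y\to x^+}P_y\to\bigoplus_{x\to y}P_y\to P_x\to S_x\to0,
\end{equation}
where the sums are over arrows, and its dual is the minimal resolution of a simple left module. No row or column of the middle matrix is zero, by minimality. Hence {\it every $y$ in (\ref{eq.res}) is an interior vertex of a path from $x$ to $x^+$}. In particular, $d_a<\ell$ for all $a$. Since some iterate of $x\mapsto x^+$ fixes the vertices of $Q$, every arrow of $Q$ lies on a cycle, so $Q$ is strongly connected.

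\subsection{Betti numbers}
For a function $h$ on the sites we define
$$
\delta h(x):=h(x)-\sum_{x\to y}h(y)+\sum_{y\to x^+}h(y)-h(x^+),\qquad
\ve_z(h):=-\delta h(z^-).
$$
We call $h$ {\sf additive} if $\delta h=0$. If one of $u$ and $h$ vanishes in all high degrees and the other vanishes in all low degrees, then collecting the coefficient of $h(y)$ gives
\begin{equation}
\label{eq.parts}
\sum_z u(z)\,\ve_z(h)=\sum_y\delta u(y)\,h(y).
\end{equation}

Let $\beta_i(M,z):=\dim\Ext^i(M,S_z)$. When $M$ is bounded below this is the multiplicity of $P_z$ in the $i$th term of its minimal resolution. By (\ref{eq.serre}), $\beta_3,\beta_2,\beta_1,\beta_0$ are the dimensions of the homology groups of
\begin{equation}
\label{eq.koszul}
0\to M_{z^-}\to\bigoplus_{z^-\to y}M_y\to\bigoplus_{y\to z}M_y\to M_z\to0.
\end{equation}
In particular, $\beta_3(M,z)$ is the dimension of the socle of $M$ at $z^-$, and
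$$
\ve_z(M):=\ve_z(h_M)=\sum_i(-1)^i\beta_i(M,z).
$$

\subsection{Hilbert series}
\label{sect.series}
We put $t=e^{-s}$ and define
$$
Z_M(s):=\sum_yh_M(y)e^{-s|y|},\qquad Z_x:=Z_{P_x},\qquad
Z^x(s):=\sum_y\dim(P_y)_x\,e^{s|y|}.
$$
Thus $Z^x$ is the Hilbert series of the left module dual to $P_x$. Exactness of (\ref{eq.res}) says that $\delta Z_\bullet(x)=e^{-s|x|}$. Since $Z_{(v,m)}=t^mH_v$ and $Z_{x^+}=t^\ell Z_x$, this is (\ref{eq.H}). In either form the matrix of the system is the identity at $t=0$, so the solution is unique and rational in $t$.

Because $\ve_z(P_y)$ is 1 if $z=y$ and is 0 otherwise, $\delta Z^\bullet(x)=-e^{s(|x|+\ell)}$. Uniqueness gives the functional equation (cf.\ \cite{RR2})
\begin{equation}
\label{eq.func}
Z^x(s)=-e^{\ell s}Z_x(-s).
\end{equation}

Suppose $A$ has subexponential growth. Let $\gamma$ be the order of the pole of $H_A=\sum_v H_v$ at $t=1$. Since $H_A$ has non-negative coefficients, no pole on the unit circle has larger order. Hence $\gamma=\GKdim A$ and $\dim A_m=O(m^{\gamma-1})$.

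\begin{lemma}
\label{lem.gamma}
If $A$ has subexponential growth, then $\gamma\ge3$.
\end{lemma}
\begin{pf}
Summing (\ref{eq.func}) over the sites of degree zero gives $H_A(e^{-s})=-e^{\ell s}H_A(e^s)$, so $\gamma$ is odd. Suppose $\gamma=1$. Then $\dim A_m$ is bounded and $A$ satisfies a polynomial identity \cite{SSW}. As $A$ is infinite dimensional, Shirshov's height theorem provides a path $\xi$ of degree $d>0$ that is not nilpotent.

Let $K_j$ be the right annihilator of $\xi^j$. Then $K_{j+1}/K_j$ embeds in a shift of $A$, so has zero socle by (\ref{eq.serre}). If it is non-zero, it is therefore non-zero in one of any $\ell$ consecutive large degrees. Since $\dim A_m$ is bounded, $K_j=K_{j+1}$ for some $j$. Thus left multiplication by $\xi$ is injective on $I=\xi^jA$.

Let $J/I$ be the largest torsion submodule of $A/I$. Then $\xi J\subset J$. The kernel of $\xi$ on $J$ meets $I$ in zero, so is torsion, and hence is zero. Therefore $\xi J\cong J(-d)$ and, because $\dim J_m$ is bounded, $J/\xi J$ is finite dimensional and non-zero. But $A$ and $A/J$ have zero socle and $\Ext^1(S_x,A)=0$, so $\Hom(S_x,J)=\Ext^1(S_x,J)=0$ for all $x$. It follows that $J/\xi J$ has zero socle, a contradiction.
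\end{pf}

\subsection{Ranks and slopes}
\label{sect.slopes}
Suppose $A$ has subexponential growth and every $H_v$ has a pole of order $\gamma$ at $t=1$. The second condition holds if $A$ is positive. There are a constant $\kappa>0$, positive integers $r_x$, and rational numbers $\mu_x$ and $q_x$, such that
\begin{equation}
\label{eq.expand}
\begin{split}
Z_x(s)&=\kappa s^{-\gamma}r_x\,e^{-s\mu_x}\big(1+q_xs^2+O(s^3)\big),\\
Z^x(s)&=\kappa s^{-\gamma}r_x\,e^{s(\mu_x+\ell)}\big(1+q_xs^2+O(s^3)\big).
\end{split}
\end{equation}
The first line defines these numbers and the second follows from (\ref{eq.func}). We call $r_x$ the {\sf rank} and $\mu_x$ the {\sf slope} of $x$. If $x=(v,m)$, then $r_x$, $q_x$, and $\mu_x-m$, depend only on $v$. Also, $(r,\mu,q)$ takes the value $(r_x,\mu_x+\ell,q_x)$ at $x^+$.

The normalized degree of an arrow $x\to y$ is $\mu_y-\mu_x$. Hence $A$ is positive if and only if {\it the slope strictly increases along the arrows of $\wtQ$}. By the second line of (\ref{eq.expand}), the dual of $P_x$ has rank $r_x$ and slope $-\mu_x-\ell$, so $A^{\rm op}$ is positive if $A$ is.

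Since $\gamma\ge3$ and $\delta Z_\bullet(x)$ has no pole at $s=0$, the first three Laurent coefficients of $Z_x$ are additive functions of $x$. Equivalently, for every real polynomial $p(X)$ of degree $\le2$ the function
$$
\tilde p(x):=r_x\big(p(\mu_x)+q_x\,p''\big)
$$
is additive.

\section{A convexity property of Hilbert functions}
\label{sect.convex}

\begin{quote}
In sections \ref{sect.convex} to \ref{sect.noeth}, up to the proof of Theorem \ref{thm.main}, we assume that $A$ is positive and has subexponential growth.
\end{quote}

\subsection{The functionals}
Let $\eta>0$ be the least normalized degree of an arrow. Fix a large constant $\Lambda$. Let $\Omega$ be the set of real polynomials $p$ of degree $\le2$ that have a root $\la(p)$ satisfying
$$
p'(\la(p))<0\qquad\hbox{and}\qquad\Lambda|p''|\le|p'(\la(p))|.
$$
After translating and scaling, such a $p$ has the form $-X+cX^2/2$ with $|c|\le1/\Lambda$. We may therefore choose $\Lambda$ so large that, for all $p\in\Omega$ and all $x$, the polynomial $p+q_xp''$ has a root $\la_x(p)$, with negative derivative, at distance less than $\eta/2$ from $\la(p)$. The function
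$$
\tau_p(x):=\mu_x-\la_x(p)
$$
is continuous in $p$, strictly increases along arrows, and satisfies $\tau_p(x^+)=\tau_p(x)+\ell$. Define
$$
u_p(x):=\begin{cases}\tilde p(x)&\text{if $\tau_p(x)\le0$,}\\ 0&\text{if $\tau_p(x)\ge0$.}\end{cases}
$$
If $\tau_p(x)\ge0$, then $u_p$ vanishes at every site in (\ref{eq.res}). If $\tau_p(x)\le-\ell$, it agrees with $\tilde p$ at every such site. Hence $\delta u_p$ is supported on the finite set $\{x\;|\;-\ell<\tau_p(x)<0\}$, which we call the {\sf window} of $p$. For a function $h$ and a locally finite module $M$ we define
$$
\langle p,h\rangle:=\sum_y\delta u_p(y)h(y)\qquad\hbox{and}\qquad\langle p,M\rangle:=\langle p,h_M\rangle.
$$
This is additive on short exact sequences. If $M$ is bounded below, then by (\ref{eq.parts})
\begin{equation}
\label{eq.pair}
\langle p,M\rangle=\sum_zu_p(z)\ve_z(M).
\end{equation}
In that case, for $g\in\Omega$ close to $p$,
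\begin{equation}
\label{eq.local}
\langle g,M\rangle=\sum_{\tau_p(z)<0}\tilde g(z)\,\ve_z(M)+\sum_{\tau_p(z)=0}\tilde g(z)_+\,\ve_z(M).
\end{equation}
The first sum is linear in $g$, and each $\tilde g(z)_+$ is convex in $g$.

The most important case is $p=\la-X$. We then write $u_\la$ for $u_p$ and $\theta_\la$ for $\langle p,-\rangle$. Thus
$$
u_\la(z)=r_z(\la-\mu_z)_+=\theta_\la(P_z),
$$
and the window consists of the sites with $\la-\ell<\mu_x<\la$. For the polynomial ring, and $\la$ a slope, $\theta_\la$ is a first difference of the Hilbert function. We write $M^{>c}$ for the submodule $\bigoplus_{\mu_x>c}M_x$.

\subsection{Minimizers}
For a locally finite module $M$ let
$$
\Psi_M(p):=\max_{U\subset M}\big(-\langle p,U\rangle\big)\ \ge0,
$$
the maximum being over all submodules. We abbreviate $\Psi_M(\la-X)$ to $\Psi_M(\la)$. Near a given $p$ only the dimensions of $U$ at finitely many sites matter. Hence $\Psi_M$ is locally the maximum of finitely many continuous functions, and $\Psi_M(\la)$ is piecewise linear in $\la$.

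A {\sf minimizer} for $p$ is a submodule $U$ for which $\langle p,U\rangle$ is least. Since
$$
\langle p,U+U'\rangle+\langle p,U\cap U'\rangle=\langle p,U\rangle+\langle p,U'\rangle,
$$
a sum of minimizers is a minimizer. So there is a largest one, $U^p$. The submodule generated by the components $U^p_x$ with $\tau_p(x)<0$ agrees with $U^p$ at all those sites, so it is a minimizer too. We call it the {\sf adapted} minimizer.

\begin{lemma}
\label{lem.adapted}
Let $M$ be finitely generated, let $U$ be the adapted minimizer for $p$, and suppose $\tau_p(z)=0$.
\begin{enumerate}
\item If $M$ is projective, then $\ve_z(U)\le0$.
\item If $\beta_0(M,z)=\beta_1(M,z)=0$, then $\beta_i(M/U,z)=0$ for $i\ne2$. In particular, $\ve_z(M/U)\ge0$.
\end{enumerate}
\end{lemma}
\begin{pf}
By construction, $\beta_0(U,z)=0$. Suppose $M/U$ had a non-zero socle element at $z^-$. Since $U$ and $U^p$ agree at $z^-$, so would $M/U^p$. But $z^-$ is outside the window, so adjoining that element to $U^p$ would give a larger minimizer. Hence $\beta_3(M/U,z)=0$.

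Now apply $\Ext(-,S_z)$ to $0\to U\to M\to M/U\to0$. In case (1), $\beta_2(U,z)=\beta_3(M/U,z)=0$ and $\beta_3(U,z)=0$, so $\ve_z(U)=-\beta_1(U,z)$. In case (2), $\beta_0(M/U,z)=0$ and $\beta_1(M/U,z)\le\beta_0(U,z)+\beta_1(M,z)=0$.
\end{pf}

We will use the following elementary fact. A continuous function $f$ on an interval is convex if, near each interior point, there is a convex function that is $\le f$ and equals $f$ at that point.

\begin{prop}
\label{prop.convex}
If $P$ is a finitely generated projective module, then $\Psi_P$ is convex on every line segment contained in $\Omega$. Furthermore, $\Psi_P(p)=0$ when $\la(p)\ll0$.
\end{prop}
\begin{pf}
Let $U$ be the adapted minimizer for $p$. By (\ref{eq.local}) and Lemma \ref{lem.adapted}(1), $g\mapsto-\langle g,U\rangle$ is convex near $p$. It is $\le\Psi_P$, with equality at $p$. This proves convexity. If $\la(p)\ll0$, then $P$ vanishes on the window.
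\end{pf}

\section{The growth of $A$}
\label{sect.growth}

The trivial bound for $\Psi_P(\la)$ is $O(\la^{\gamma-1})$. Convexity improves it by one power of $\la$.

\begin{prop}
\label{prop.bound}
If $P$ is a finitely generated projective module, then $\Psi_P(\la)=O(\la^{\gamma-2})$ as $\la\to\infty$.
\end{prop}
\begin{pf}
Fix a large $\la$. For $a\ge0$ let
$$
p_a:=(X-2\la)^2+a(X-2\la)-\Lambda^2\qquad\hbox{and}\qquad b:=\sqrt{a^2+4\Lambda^2}.
$$
The smaller root of $p_a$ is $2\la-(a+b)/2$ and the derivative there is $-b$, so $p_a\in\Omega$. By Proposition \ref{prop.convex}, $a\mapsto\Psi_P(p_a)$ is convex and eventually zero, hence non-increasing. The coefficients $\delta u_{p_0}(y)$ are bounded independently of $\la$, and are supported within a bounded distance of slope $2\la$. Therefore
$$
\Psi_P(p_a)\le\Psi_P(p_0)=O(\la^{\gamma-1})\qquad\hbox{for all }a\ge0.
$$

Choose $a$ so that $\la(p_a)=\la$. Then $b\ge(a+b)/2=\la$ and
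$$
p_a=b(\la-X)+(\la-X)^2.
$$
The other root is $\la+b$. So, at sites whose slope is within a fixed distance of $\la$, we have $u_{p_a}=(\tilde p_a)_+$ once $\la$ is large, and $u_{p_a}-bu_\la$ is bounded there independently of $\la$. It follows that
$$
\langle p_a,U\rangle-b\,\theta_\la(U)=O(\la^{\gamma-1})
$$
uniformly for $U\subset P$. Hence $b\,\Psi_P(\la)\le\Psi_P(p_a)+O(\la^{\gamma-1})=O(\la^{\gamma-1})$.
\end{pf}

\begin{prop}
\label{prop.three}
$\GKdim A=3$.
\end{prop}
\begin{pf}
Fix $\la$ and define
$$
\phi(c):=\sum_{\mu_y>c}\delta u_\la(y)\,r_y.
$$
If $y=(w,j)$, then $\sum_{m\in\ZZ}h_A(w,j+m)e^{-sm}=Z^y(s)$. So, for $s>0$,
\begin{equation}
\label{eq.abel}
\sum_{m\in\ZZ}\theta_{\la+m}\big(A^{>c+m}\big)e^{-sm}=\sum_{\mu_y>c}\delta u_\la(y)Z^y(s).
\end{equation}
By Proposition \ref{prop.bound}, the left-hand side is at least $-Cs^{1-\gamma}$ for some constant $C$ and all small $s$. The coefficient of $s^{-\gamma}$ on the right is $\kappa\phi(c)$. Hence $\phi\ge0$.

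Suppose $\gamma>3$. When $c\le\la-\ell$ the left-hand side of (\ref{eq.abel}) is $\sum\theta_{\la+m}(A)e^{-sm}$. This is $O(s^{-2})$ because $\theta_{\la+m}(A)$ grows linearly. The coefficients of $s^{-\gamma}$ and $s^{1-\gamma}$ on the right therefore vanish, which by (\ref{eq.expand}) says that
$$
\sum_y\delta u_\la(y)\,r_y=\sum_y\delta u_\la(y)\,r_y\mu_y=0.
$$
The first equality shows that $\phi$ has compact support, and the second then shows that $\int\phi=0$. So the step function $\phi$ is zero. But if $\mu_y$ is the largest slope less than $\la$, then $\delta u_\la(y)=u_\la(y)>0$, so $\phi(c)>0$ for $c$ slightly less than $\mu_y$. This contradiction and Lemma \ref{lem.gamma} show that $\gamma=3$.
\end{pf}

\subsection{Numerical invariants of perfect modules}
\label{sect.inv}
Let $M$ be perfect. Then $Z_M=\sum_z\ve_z(M)Z_z$, so
$$
Z_M(s)=\kappa s^{-3}\big(c_0(M)-c_1(M)s+c_2(M)s^2\big)+O(1),
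$$
where
$$
c_0=\sum_zr_z\ve_z,\qquad c_1=\sum_zr_z\mu_z\ve_z,\qquad c_2=\sum_zr_z\big(\tfrac12\mu_z^2+q_z\big)\ve_z.
$$
These numbers lie in $\frac1D\ZZ$ for an integer $D$ that depends only on $A$. We define
$$
L_M(\la):=c_0(M)\la-c_1(M).
$$
By (\ref{eq.pair}), $\theta_\la(M)=L_M(\la)$ for $\la\gg0$. Since $Z_M(s)\ge0$ for $s>0$,
\begin{enumerate}
\item $L_M(\la)\ge0$ for $\la\gg0$, and
\item if $L_M=0$, then $c_2(M)\ge0$, with equality only if $\dim M<\infty$.
\end{enumerate}

\section{Finitely presented modules}
\label{sect.fp}

We call a module {\sf small} if, for all $\la\gg0$, each of its quotients $V$ satisfies $\theta_\la(V)\le0$.

We call a module {\sf pure} if it is perfect and, for all $\la\gg0$, each of its submodules $V$ satisfies $\theta_\la(V)\ge0$, with strict inequality if $V_y\ne0$ for some $y$ with $\mu_y<\la$.

In both definitions the bound on $\la$ is independent of $V$. A pure module has zero socle, and every map from a small module to a pure module is zero.

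\begin{prop}
\label{prop.fp}
Every finitely presented module $M$ has a small submodule $sM$ such that $M/sM$ is pure. For $\la\gg0$, $sM$ is a minimizer for $\theta_\la$.
\end{prop}
\begin{pf}
Let
$$
\Phi(\la):=\max_{U\subset M}\theta_\la(M/U).
$$
The maximum is attained exactly at the minimizers. By (\ref{eq.pair}), $\Phi$ is piecewise linear with integer slopes. Choose $\la_0$ so that $\beta_0(M,z)=\beta_1(M,z)=0$ when $\mu_z>\la_0$. If $\la>\la_0$ and $U$ is the adapted minimizer for $\theta_\la$, then $\nu\mapsto\theta_\nu(M/U)$ is convex near $\la$ by (\ref{eq.local}) and Lemma \ref{lem.adapted}(2). Hence $\Phi$ is convex on $(\la_0,\infty)$.

Write $M$ as a quotient of a finitely generated projective $P$. By Propositions \ref{prop.bound} and \ref{prop.three},
$$
\Phi(\la)\le\theta_\la(P)+\Psi_P(\la)=O(\la).
$$
The slopes of $\Phi$ are thus bounded non-decreasing integers. So $\Phi$ is affine on $(\la_1,\infty)$ for some $\la_1\ge\la_0$.

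Fix $\la>\la_1$. Let $U$ be the adapted minimizer for $\theta_\la$, and write $U^\nu$ for the largest minimizer for $\theta_\nu$. Near $\la$ the convex function $\theta_\nu(M/U)$ lies below the affine function $\Phi(\nu)$, and the two agree at $\la$. They therefore agree near $\la$. This has three consequences.

(a) By (\ref{eq.local}), $\sum_{\mu_z=\la}r_z\ve_z(M/U)=0$. By Lemma \ref{lem.adapted}(2), it follows that $\beta_i(M/U,z)=0$ for all $i$ whenever $\mu_z=\la$.

(b) For $\nu$ near $\la$, $U$ is a minimizer for $\theta_\nu$. Also, every minimizer for $\theta_\nu$ is a minimizer for $\theta_\la$, because only finitely many continuous functions of $\nu$ are being compared. Hence $U\subset U^\nu\subset U^\la$, and all three agree at the sites of slope $<\la$.

(c) For $\nu$ slightly larger than $\la$, the module $V=U^\nu/U$ vanishes in slopes $<\la$, so
$$
0=\theta_\nu(V)=(\nu-\la)\sum_{\mu_z=\la}r_z\dim V_z.
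$$
Thus $U^\nu$ and $U$ also agree at the sites of slope $\la$.

By (b), the subspace $U^\nu_y$ is a locally constant, hence constant, function of $\nu>\max(\la_1,\mu_y)$. Define $(sM)_y$ to be its value. Then $sM$ is a submodule. For each $\la>\la_1$ it agrees with $U^\la$ in slopes $<\la$, so it is a minimizer for $\theta_\la$. By (c), it agrees with $U$ in slopes $\le\la$. When $\mu_z=\la$ the complex (\ref{eq.koszul}) involves only those slopes, so (a) shows that $\beta_i(M/sM,z)=0$ for all $i$ and all $z$ with $\mu_z>\la_1$. Hence $M/sM$ is perfect.

Let $\la>\la_1$. Because $sM$ is a minimizer, $\theta_\la$ is $\le0$ on quotients of $sM$ and $\ge0$ on submodules of $M/sM$. If $V\subset M/sM$ and $\theta_\la(V)=0$, the preimage of $V$ is a minimizer, so lies in $U^\la$. Then $V$ vanishes in slopes $<\la$. Thus $sM$ is small and $M/sM$ is pure.
\end{pf}

\begin{cor}
\label{cor.pure}
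Let $P$ be a finitely generated projective module. Then
\begin{enumerate}
\item $\theta_\la(U)\ge0$ for all $U\subset P$ and all $\la\in\RR$;
\item $P$ is pure.
\end{enumerate}
\end{cor}
\begin{pf}
(1) Since $P$ and $P/sP$ are perfect, so is $K:=sP$. For $\la\gg0$ we have $L_K(\la)=-\Psi_P(\la)\le0$. By section \ref{sect.inv}, $L_K=0$. The convex function $\Psi_P(\la)\ge0$ therefore vanishes for $\la\gg0$ and for $\la\ll0$, so it is zero.

(2) Take $\nu\ll0$ and $\la\gg0$. For $0\le c\le1$ let
$$
p_c:=(1-c)\Big((\nu-X)-\frac{(\nu-X)^2}{2\Lambda}\Big)+c(\la-X).
$$
If $c<1$, then $p_c''=-(1-c)/\Lambda$ and $\max p_c\ge p_c(\nu-\Lambda)\ge(1-c)\Lambda/2$. The square of the derivative of $p_c$ at a root is $2|p_c''|\max p_c\ge\Lambda^2|p_c''|^2$. So the segment lies in $\Omega$. Now $\Psi_P$ vanishes at $p_0$ by the choice of $\nu$, and at $p_1$ by (1). By Proposition \ref{prop.convex} it vanishes at every $p_c$.

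When $c$ is close to 1, $\tau_{p_c}$ is negative at every site in the minimal resolution of $K$. Since $c_0(K)=c_1(K)=0$, (\ref{eq.pair}) gives
$$
0\le\langle p_c,K\rangle=p_c''\,c_2(K).
$$
Hence $c_2(K)\le0$, and $K$ is finite dimensional by section \ref{sect.inv}. Since $P$ has zero socle, $K=0$.
\end{pf}

\section{$A$ is noetherian}
\label{sect.noeth}

\subsection{The saturation of a pure module}
Let $N$ be pure and define
$$
g_i(x):=\dim\Ext^i(N,P_{x^+}).
$$
Since $N$ has zero socle, it has projective dimension $\le2$ and $g_3=0$. Let $E$ be the injective hull of $N$, and let $G/N$ be the largest torsion submodule of $E/N$. Both $E$ and $E/G$ have zero socle, so
\begin{equation}
\label{eq.sat}
\Hom(T,G)=\Ext^1(T,G)=0\qquad\hbox{if }\dim T<\infty.
\end{equation}
Let $T_j=P_x/(P_x)_{\ge j}$. Then $(G/N)_x$ is the increasing union of the spaces $\Hom(T_j,G/N)\cong\Ext^1(T_j,N)$. By (\ref{eq.serre}) the latter is dual to $\Ext^2(N,T_j^+)$, which is $\Ext^2(N,P_{x^+})$ for $j\gg0$ because $N$ is perfect. Therefore
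\begin{equation}
\label{eq.hG}
h_G=h_N+g_2.
\end{equation}
In particular, $G$ is locally finite and agrees with $N$ in high degrees. We do not assume it is bounded below.

\begin{lemma}
\label{lem.linear}
$\dim G_x=O(-|x|)$ as $|x|\to-\infty$.
\end{lemma}
\begin{pf}
Choose $j$ with $G_{\ge j}=N_{\ge j}$, and let $c\ge1$ be an upper bound for $\dim N_{<j+\ell}$. Fix $\la$ so large that the condition in the definition of purity holds, the window lies in degrees $\ge j$, and all sites of degree $<j+\ell$ have slope $<\la$. Since $\theta_\la$ takes finitely many values on submodules of $N$, there is $\alpha>0$ such that $\theta_\la(V)\ge\alpha$ whenever $V\subset N$ and $V_{<j+\ell}\ne0$.

Suppose $|x|<j$ and let $n=\dim G_x$. A basis for $G_x$ gives a map $\pi:P_x\to G^n$. Let $U=\pi\big((P_x)_{\ge j}\big)\subset N^n$. As $G$ has no torsion, every non-zero linear combination of the $n$ projections $N^n\to N$ is non-zero on $U$. It is then non-zero on $U_{<j+\ell}$, which generates $U$. Hence $n\le c\dim U_{<j+\ell}$.

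Intersecting $U$ with $N\subset N^2\subset\cdots\subset N^n$ gives a filtration whose $n$ factors are submodules of $N$. At least $n/c^2$ of them are non-zero in degrees $<j+\ell$, and $\theta_\la$ is $\ge0$ on all of them. Using Corollary \ref{cor.pure}(1) for $\ker\pi$, we obtain
$$
\alpha n/c^2\le\theta_\la(U)=\theta_\la(P_x)-\theta_\la(\ker\pi)\le r_x(\la-\mu_x).
$$
The result follows.
\end{pf}

\begin{lemma}
\label{lem.monotone}
$\theta_\la(U)\ge0$ for all $U\subset G$ and all $\la\in\RR$.
\end{lemma}
\begin{pf}
The function $\Psi_G(\la)$ is continuous, piecewise linear, and non-negative. It is zero for $\la\gg0$ because $N$ is pure. So it suffices to show it is non-decreasing.

Let $\la$ be a point at which $\Psi_G$ is differentiable and which is not the slope of a site. Choose a minimizer $U$ for $\theta_\la$ such that
$$
W:=U^{>\la-\ell}/U^{>\la}
$$
has least dimension. Then $\theta_\la$ is negative on every non-zero quotient of $W$. For $\nu$ near $\la$ we have $-\theta_\nu(W)\le\Psi_G(\nu)$, with equality at $\la$. So $\Psi_G'(\la)=-\omega$, where
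$$
\omega:=\sum_{\mu_z<\la}r_z\ve_z(W).
$$
We must show that $\omega\le0$.

Let $y$ be a site with $\mu_y<\la$. Put $x=y^-$ and $T=P_x/P_x^{>\la-\ell}$, so that $T^+=P_y/P_y^{>\la}$. Additivity of the Euler characteristic and (\ref{eq.serre}) give
\begin{equation}
\label{eq.euler}
\begin{split}
\sum_{\mu_z<\la}\dim(P_y)_z\,\ve_z(W)&=\sum_i(-1)^i\dim\Ext^i(W,T^+)\\
&\le\dim\Hom(W,T^+)+\dim\Ext^1(T,W).
\end{split}
\end{equation}
A submodule of $T^+$ has the same value of $\theta_\la$ as its preimage in $P_y$, and that value is $\ge0$ by Corollary \ref{cor.pure}. Hence $\Hom(W,T^+)=0$.

The module $W$ embeds in $\overline G=G^{>\la-\ell}/G^{>\la}$. Since $T$ is generated at $x$ and $\overline G_x=0$, the map $\Ext^1(T,W)\to\Ext^1(T,\overline G)$ is injective. The resolutions of the composition factors of $T$ involve only sites of slope $<\la$, so $\Ext^i(T,G^{>\la})=0$ for all $i$. Combining this with (\ref{eq.sat}) gives
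$$
\Ext^1(T,\overline G)\cong\Ext^1(T,G^{>\la-\ell})\cong\Hom(T,G/G^{>\la-\ell})\subset G_x.
$$
Thus the left-hand side of (\ref{eq.euler}) is at most $\dim G_{y^-}$.

Multiply this inequality by $e^{s|y|}$ and sum over all $y$ with $\mu_y<\la$. By Lemma \ref{lem.linear},
$$
\sum_{\mu_z<\la}Z^z(s)\,\ve_z(W)\le Cs^{-2}
$$
for some constant $C$ and all small $s>0$. By (\ref{eq.expand}), the left-hand side is $\kappa\omega s^{-3}+O(s^{-2})$. Hence $\omega\le0$.
\end{pf}

\subsection{A bound for pure quotients}
The point of the next result is that the condition on $\la$ does not depend on $N$.

\begin{prop}
\label{prop.degree}
Let $N$ be a pure quotient of $P=P_{z_1}\oplus\cdots\oplus P_{z_n}$. If $\la\ge\mu_{z_i}$ for all $i$, then $L_N(\la)\ge0$.
\end{prop}
\begin{pf}
For a site $z$ let $h_z^*(x):=\dim\Hom(P_z,P_{x^+})=\dim(P_x)_{z^-}$. By exactness of (\ref{eq.res}), $\ve_y(h_z^*)$ is $-1$ if $y=z$ and is 0 otherwise. The function $y\mapsto r_y(\mu_y-\la)_+$ differs from $u_\la$ by an additive function, so (\ref{eq.parts}) gives
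\begin{equation}
\label{eq.dual}
\theta_\la(h_z^*)=-r_z(\mu_z-\la)_+.
\end{equation}
Hence $\theta_\la(h_{P_z}+h_z^*)=r_z(\la-\mu_z)$. Taking the alternating sum over a resolution of $N$, and using (\ref{eq.hG}), we obtain
\begin{equation}
\label{eq.LN}
L_N(\la)=\theta_\la(h_N+g_0-g_1+g_2)=\theta_\la(G)+\theta_\la(g_0)-\theta_\la(g_1).
\end{equation}
The first term is $\ge0$ by Lemma \ref{lem.monotone}.

Let $I$ be the kernel of $P\to N$. It is finitely generated. If $x$ is in the window, then $\mu_{x^+}>\la$, so $\Hom(P,P_{x^+})=0$. Thus, on the window, $g_0=0$ and $g_1(x)=\dim\Hom(I,P_{x^+})$.

Index the components of left modules so that the $A$-dual $M^*$ of a right module has $(M^*)_x=\Hom(M,P_x)$, and consider the functional
$$
Y\longmapsto-\theta_\la\big(x\mapsto\dim Y_{x^+}\big)
$$
on finitely generated left modules. It is additive, it depends on finitely many components, and by (\ref{eq.dual}) its value on $P_z^*$ is $r_z(\mu_z-\la)_+$. Since $P_z^*$ has rank $r_z$ and slope $-\mu_z-\ell$, it is the functional $\theta_{-\la-\ell}$ for $A^{\rm op}$. Now $I^*$ embeds in a finitely generated projective left module, so Corollary \ref{cor.pure}(1) for $A^{\rm op}$ gives $-\theta_\la(g_1)\ge0$. The result follows from (\ref{eq.LN}).
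\end{pf}

\subsection{Coherence and the ascending chain condition}
Let $P$ be a finitely generated projective module. For a finitely generated submodule $J\subset P$, define $\overline J$ by $\overline J/J=s(P/J)$.

\begin{lemma}
\label{lem.sandwich}
For every submodule $I\subset P$ there is a finitely generated $J$ such that $J\subset I\subset\overline J$.
\end{lemma}
\begin{pf}
Fix an integer $\la$ as in Proposition \ref{prop.degree}. To each finitely generated $J\subset I$ attach the pair $\big(c_0(N),L_N(\la)\big)$, where $N=P/\overline J$. By section \ref{sect.inv} and Proposition \ref{prop.degree}, the pair lies in $\frac1D\NN\times\frac1D\NN$. Choose $J$ for which it is lexicographically least.

Suppose $J\subset J'\subset I$ with $J'$ finitely generated. The map from the small module $\overline J/J$ to the pure module $P/\overline{J'}$ is zero, so $\overline J\subset\overline{J'}$. If this inclusion were strict, purity of $P/\overline J$ would give
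$$
L_{P/\overline J}(\nu)-L_{P/\overline{J'}}(\nu)=\theta_\nu\big(\overline{J'}/\overline J\big)>0\qquad\hbox{for }\nu\gg0,
$$
and $J'$ would have a smaller pair. Hence $J'\subset\overline J$. Since $I$ is the union of such $J'$, $I\subset\overline J$.
\end{pf}

\begin{prop}
\label{prop.coherent}
Every finitely presented module is perfect. In particular, $A$ is graded coherent.
\end{prop}
\begin{pf}
Let $f:P\to P'$ be a map of finitely generated projectives, and apply Lemma \ref{lem.sandwich} to $I=\ker f$. Since $\overline J/J$ is small and $P'$ is pure (Corollary \ref{cor.pure}), $f(\overline J)=0$. Hence $I=\overline J$. The image of $f$ is therefore the perfect module $P/\overline J$, so the cokernel of $f$ is perfect.
\end{pf}

\begin{prop}
\label{prop.noeth}
$A$ is left and right noetherian.
\end{prop}
\begin{pf}
We first show that a small perfect module $K$ is noetherian. By section \ref{sect.inv}, $L_K=0$, so $Z_K=O(s^{-1})$. Let $K_1\subset K_2\subset\cdots$ be finitely generated submodules. Each $K/K_i$ is perfect by Proposition \ref{prop.coherent}, and has $c_0=c_1=0$. The numbers $c_2(K/K_i)\in\frac1D\NN$ are non-increasing, so are constant for $i\ge n$, say. Then $K_i/K_n$ is finite dimensional for all $i\ge n$. The socle of the perfect module $K/K_n$ is finite dimensional, since it is measured by $\beta_3$. The top degree of a finite dimensional submodule occurs in the socle, so the modules $K_i/K_n$ all lie in a fixed finite range of degrees. Hence the chain stabilizes.

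Now let $I$ be a graded right ideal, and choose $J\subset I\subset\overline J$ as in Lemma \ref{lem.sandwich}. Since $A/J$ and $A/\overline J$ are perfect, $\overline J/J$ is perfect. It is also small, and hence noetherian. So $I/J$, and therefore $I$, is finitely generated. An $\NN$-graded ring whose graded right ideals are finitely generated is right noetherian. The same argument applies to $A^{\rm op}$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm.main}.}
Condition (1) implies (2) and (3) by Propositions \ref{prop.three} and \ref{prop.noeth}. It is clear that (2) implies (1) and that (3) implies (4). Finally, (4) implies (1) by \cite{SZ}. \hfill$\square$

\section{Some positive algebras}

We return to the hypotheses in section \ref{sect.A}.

\subsection{Proof of Theorem \ref{thm.normal}}
Let ${\bf w}$ be the common eigenvector, ${\bf H}$ the vector with entries $H_v(e^{-s})$, and ${\bf 1}$ the vector of ones. Multiplying (\ref{eq.H}) by $e^{\ell s/2}$ gives $B(s){\bf H}=e^{\ell s/2}{\bf 1}$, where
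$$
B(s):=2\sinh(\ell s/2)-e^{(\ell-2)s/2}\,\sM+e^{-(\ell-2)s/2}\,\sM^T.
$$
This matrix preserves $\RR{\bf w}$ and ${\bf w}^\perp$, and acts on ${\bf w}$ by the scalar
$$
b(s)=2\sinh(\ell s/2)-2\rho\sinh\big((\ell-2)s/2\big).
$$
Thus ${\bf w}\cdot{\bf H}=e^{\ell s/2}({\bf w}\cdot{\bf 1})/b(s)$. Because ${\bf w}$ has positive entries, this series has the same growth as $H_A$.

If $A$ is noetherian it has subexponential growth, so $b'(0)=0$ by Lemma \ref{lem.gamma}. This says that $(\ell-2)\rho=\ell$. Then $\rho$ is a positive rational algebraic integer, and $(\ell,\rho)$ is $(3,3)$ or $(4,2)$.

Conversely, in those two cases ${\bf w}\cdot{\bf H}$ is a positive multiple of $(1-t)^{-3}$ or $(1-t)^{-3}(1+t)^{-1}$, so $\GKdim A=3$. The symmetric part of $B(s)$ is
$$
\tfrac12(\ell-2)\,s\,\big(2\rho-\sM-\sM^T\big)+O(s^3).
$$
Since $Q$ is connected, the Perron-Frobenius theorem shows that $2\rho-\sM-\sM^T$ is positive definite on ${\bf w}^\perp$. The component of ${\bf H}$ in ${\bf w}^\perp$ is therefore $O(s^{-1})$, whereas its component along ${\bf w}$ has a triple pole. So each ratio $H_{v'}/H_v$ is a positive constant plus $O(s^2)$, and every arrow has normalized degree 1. By Theorem \ref{thm.main}, $A$ is noetherian. \hfill$\square$

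\subsubsection{Remark}
Because $Q$ is strongly connected, $\sM$ has an eigenvector with positive entries whose eigenvalue is its spectral radius. If $\sM$ is normal, that vector is also an eigenvector for $\sM^T$, so Theorem \ref{thm.normal} applies.

\subsection{Proof of Theorem \ref{thm.domain}}
For an arrow $x\to y$, regularity gives
$$
Z_y(s)\le Z_x(s)\qquad\hbox{and}\qquad Z^x(s)\le Z^y(s)\qquad\hbox{for }s>0.
$$
Since $Q$ is strongly connected, the first inequality shows that all the $H_v$ have a triple pole with the same leading coefficient. So (\ref{eq.expand}) holds with $\gamma=3$ and all $r_x=1$, and $\mu_y\ge\mu_x$.

Suppose $\mu_y=\mu_x$. The first inequality then gives $q_y\le q_x$ and the second gives $q_x\le q_y$. Hence $Z_x-Z_y$ is bounded as $s\to0$, and the cokernel of the injection $P_y\to P_x$ is finite dimensional and non-zero. It has non-zero socle, so has projective dimension 3. This is absurd because it has a resolution of length one.

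Therefore $A$ is positive. By (\ref{eq.H}), every twisted 3-Calabi-Yau algebra with the same weighted quiver and index has the same series $H_v$. It is therefore positive and of GK-dimension 3, and is noetherian by Theorem \ref{thm.main}. \hfill$\square$

\subsection{The limits of the method}
\label{sect.remark}
Positivity can fail when a projective module corresponds to an unstable bundle. For example, grade $S=\CC[X_1,X_2,X_3]$ with degrees $(a,1,1)$, let $\ZZ/3$ act by scalars, and write $S=S^{(0)}\oplus S^{(1)}\oplus S^{(2)}$ for the isotypic decomposition. Let $K$ be the kernel of $(X_1,X_2,X_3):(S^{(2)})^3\to S^{(0)}$. The endomorphism ring of $K\oplus S^{(1)}\oplus S^{(2)}$ over $S^{(0)}$ is a mutation of the skew group algebra, and is noetherian and 3-Calabi-Yau. The Koszul relation between $X_2$ and $X_3$ gives a map $S^{(1)}(-2)\to K$ whose normalized degree is $1-a/2$. Here positivity is restored by choosing the grading with $a=1$.

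Since being noetherian does not depend on the grading, Theorem \ref{thm.main} applies as soon as one grading is positive. I do not know whether every twisted 3-Calabi-Yau algebra of subexponential growth can be made positive by regrading and mutation.

\end{document}
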